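\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\xhdr}[1]{\paragraph*{\bf #1}}
\newcommand{\Add}{\textsc{Add}}
\newcommand{\Not}{\textsc{Not}}

\begin{document}

\title{The Complexity of Planning with Multiple Biases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A person who expects to lack motivation tomorrow may spend money today, counting on a dislike of waste to carry them through. Kleinberg, Oren and Raghavan modeled this reasoning by a \emph{doubly sophisticated} agent, who has present bias $b$ and sunk-cost bias $\lambda$ and is aware of both. They showed that, for certain parameters, it is NP-hard to decide whether such an agent completes a task. They asked whether the problem is in NP, and whether the agent's path can be found efficiently when the reward is large enough to guarantee completion.

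We show that the problem is PSPACE-complete for every fixed rational $b>1$ and $\lambda>0$, even when the agent's only choices are whether to pay each of a sequence of optional fees. When completion is guaranteed, it remains PSPACE-hard to find the agent's first step. It is also PSPACE-hard to approximate the agent's cost, or the least reward that motivates it, within any factor smaller than $b$; the factor $b$ is achieved by a shortest-path computation. Finally, we determine the complexity on every minor-closed class of graphs: the problem is PSPACE-complete if the class contains arbitrarily long chains of triangles, and solvable in polynomial time otherwise.
\end{abstract}

\section{Introduction}

Behavioral economics distinguishes between having a bias and knowing that one has it. A \emph{sophisticated} person anticipates that their preferences will change, and chooses today's action in light of what their future selves will really do \cite{strotz,pollak,odr}. This assumes that the person can work out what those selves will do. How demanding is that assumption?

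The graph-theoretic model of Kleinberg and Oren \cite{ko14} turns this into a question about algorithms. For \emph{present bias} alone --- the overweighting of costs that are due immediately --- a sophisticated agent can find its plan in one backward pass through the graph of tasks \cite{kor16}. Kleinberg, Oren and Raghavan \cite{kor17} then added \emph{sunk-cost bias}, a reluctance to quit that grows with the amount already spent. An agent aware of both biases can set one against the other, for example by buying a gym membership in order to feel obliged to use it. They proved that deciding whether this agent reaches its goal is NP-hard, by a reduction from Subset Sum with $1/2\le\lambda<1$ and $b=2+\lambda$, and they gave a pseudo-polynomial algorithm. Later work with Sklar \cite{kors21} proved \#P-hardness in a different model, which has random transitions and no present bias. For the model of \cite{kor17}, we know of no earlier lower bound beyond NP-hardness.

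Two questions about complexity were left open in \cite{kor17}. Is the problem in NP? And when the reward is so large that the agent is sure to finish, can its path be found efficiently? We show that the answers are no, unless $\mathrm{NP}=\mathrm{PSPACE}$ and $\mathrm{P}=\mathrm{PSPACE}$ respectively. Although the agent's selves all prefer cheaper plans, the slightest disagreement among them is enough to simulate both sides of a two-player game.

\subsection{Doubly Sophisticated Agents: The Model}

We use the model of \cite{kor17}. A task is a simple directed acyclic graph $G$ with start node $s$, target node $t$, edge costs $c(u,v)\ge0$, and a reward $R\ge 0$ at $t$. All numbers in the input are rationals written in binary. We write $C_o(u)$ for the cost of a cheapest $u$-$t$ path, and $C_o=C_o(s)$.

The agent has parameters $b\ge1$ and $\lambda\ge0$. Its \emph{perceived reward} $r$ is $R$ plus $\lambda$ times the cost it has paid so far. Let $V(u,r)$ be the true cost it goes on to pay if it stands at $u$ with perceived reward $r$, where $V(u,r)=\infty$ means that it abandons the task. We have $V(t,r)=0$. At a node $u\neq t$, the \emph{perceived cost} of an edge $(u,v)$ is
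\[
 b\cdot c(u,v)+V\bigl(v,\,r+\lambda c(u,v)\bigr),
\]
and we call the edge \emph{acceptable} if this is at most $r$. If no edge is acceptable, then $V(u,r)=\infty$. Otherwise the agent takes an edge $(u,v)$ of least perceived cost, and
\[
 V(u,r)=c(u,v)+V\bigl(v,\,r+\lambda c(u,v)\bigr).
\]
Ties between edges are broken by a fixed order; our results hold for every such order. The \emph{planning problem} is to decide whether the agent reaches $t$, that is, whether $V(s,R)<\infty$. If it does not reach $t$, then it never leaves $s$.

Whenever $V(u,r)$ is finite, we have $C_o(u)\le V(u,r)\le r$. Consequently, an edge of cost $0$ is acceptable whenever its perceived cost is finite. If it is the only edge leaving its tail, then its two ends have the same function $V$. We use these facts without further comment.

\subsection{An Example}

Suppose that $b=2$ and $\lambda=1/2$. Registering for an exam costs $4$, taking it costs $13$, and the reward is $23$. Once you have registered, your perceived reward is $25$, while on the day of the exam the effort will look like $26$. You therefore need some more sunk cost. In the weeks between, you are offered optional fees which buy nothing, but any fee of at least $2$ will get you to the exam.
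\begin{itemize}
\item With a single offer of $2$, you will pay it. Registering has perceived cost $2\cdot4+2+13=23$, so you register.
\item With offers of $2$ and then $3$, you will pass up the first, since paying $2$ now feels like $4$. Registering now has perceived cost $24$, so you do not register.
\item With offers of $2$, $3$ and then $5$, your second-week self would pass up $3$ in favor of $5$. Knowing this, your first-week self pays $2$, and so you register after all.
\end{itemize}
Each new offer reverses the outcome. This alternation is familiar from the examples of O'Donoghue and Rabin \cite{odr}; see the three-period example in \cite{kor16}. We will use it as a logical negation. Much smaller fees, placed among the large ones, will record the moves of a game in the agent's sunk cost.

\xhdr{Necklaces}
An optional fee of $a$ is represented by a triangle. From its \emph{entrance}, the agent can reach its \emph{exit} by a direct edge of cost $a$ (\emph{paying}) or by two edges of cost $0$ (\emph{skipping}). The \emph{$k$-necklace} consists of $k$ disjoint triangles in a row, with single edges called \emph{links} from $s$ to the first entrance, from each exit to the next entrance, and from the last exit to $t$. We use the same name for the underlying undirected graph. Necklaces are series-parallel and outerplanar, and have maximum degree three.

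\subsection{Overview of Results}

In Section~\ref{sec:pspace} we prove that the planning problem is PSPACE-complete on necklaces, for every fixed rational $b>1$ and $\lambda>0$. This is the whole range in which hardness is possible, since the problem is in P when $b=1$ or $\lambda=0$. We reduce from a quantified version of Subset Sum \cite{travers,fj}, which has also been used to prove hardness for counter automata \cite{fj} and for Markov decision processes with costs \cite{hk}. In our setting the difficulty is to obtain the opposing player from a single deterministic agent.

In Section~\ref{sec:gap} we turn to approximation. It was shown in \cite{kor17} that if $R\ge bC_o$, then the agent reaches $t$ and pays at most $bC_o$. We prove that it is PSPACE-hard to distinguish graphs on which the agent behaves optimally, over an exponentially wide range of rewards, from graphs on which it never finishes for much less than $bC_o$, whatever the reward. This gives optimal inapproximability factors and answers the second question above.

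In Section~\ref{sec:minors} we show that necklaces are the only obstacle to efficient planning, in the sense of graph minors: excluding any one of them makes the problem polynomial.

\section{Doubly Sophisticated Planning is PSPACE-Complete}\label{sec:pspace}

In this section we determine the complexity of the planning problem for each choice of the biases.

\begin{theorem}\label{thm:main}
Fix rationals $b\ge1$ and $\lambda\ge0$. If $b>1$ and $\lambda>0$, then the planning problem is PSPACE-complete, even on necklaces. Otherwise it can be solved in polynomial time.
\end{theorem}

The upper bounds are straightforward. A depth-first evaluation of the recurrence for $V$ has depth at most the number of nodes, and stores polynomially many bits at each level. Hence the problem is in PSPACE, and the agent's path can be computed in polynomial space. If $\lambda=0$, then $r=R$ throughout and one backward pass suffices \cite{kor16}. If $b=1$, backward induction shows that $V(u,r)=C_o(u)$ when $C_o(u)\le r$, and $V(u,r)=\infty$ otherwise.

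For the rest of the paper we fix rationals $b>1$ and $\lambda>0$.

\subsection{Subset-Sum Games}

A \emph{subset-sum game} consists of non-negative integers $a_1,\dots,a_n,\tau$ in binary and quantifiers $Q_1,\dots,Q_n\in\{\exists,\forall\}$. It is a yes-instance if
\[
 Q_1\,\xi_1\in\{0,1\}\ \cdots\ Q_n\,\xi_n\in\{0,1\}:\qquad \sum_{i=1}^n a_i\xi_i=\tau .
\]
Deciding this is PSPACE-complete \cite{travers,fj}. (In \cite{fj}, each move selects one of two numbers. Subtracting the smaller from both, and from the target, gives the form above.) Let $A=\sum_i a_i$. We may assume that $n\ge1$ and $0\le\tau\le A$.

We rewrite the game as a list of instructions $I_1,\dots,I_m$. Each $\exists\,\xi_i$ becomes $\Add(a_i)$, and each $\forall\,\xi_i$ becomes the three instructions $\Not,\Add(a_i),\Not$. Define sets of integers by $W_{m+1}=\{\tau\}$ and
\[
 W_i=\begin{cases}
 \{x: x\in W_{i+1}\text{ or }x+a\in W_{i+1}\} & \text{if } I_i=\Add(a),\\
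 \mathbb Z\setminus W_{i+1} & \text{if } I_i=\Not.
 \end{cases}
\]
Since $\forall$ is equivalent to $\neg\exists\neg$, the game is a yes-instance if and only if $0\in W_1$.

For $1\le i\le m+1$, let $A_i$ be the sum of the arguments of the $\Add$ instructions among $I_i,\dots,I_m$, and let $j(i)$ be one more than the number of $\Not$ instructions among them. Put $k=j(1)$.

\subsection{The Reduction}

As in the NP-hardness proof of \cite{kor17}, the agent accumulates a sum along a chain of choices, and then faces an edge that it takes only if it has sunk enough. Our graph is the necklace with $m+2$ optional fees shown in Figure~\ref{fig:necklace}. It depends on numbers $y_0>y_1>\dots>y_{k+1}$ and $w_0,w_1,w_2$ specified below.
\begin{itemize}
\item For $1\le i\le m$, the $i$th triangle has entrance $v_i$. Its fee is $a/\lambda$ if $I_i=\Add(a)$, and $y_{j(i)}$ if $I_i=\Not$. We call the exit of the $m$th triangle $v_{m+1}$.
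\item The last two triangles have entrances $p_1$ and $p_0$, and fees $y_1$ and $y_0$, in this order. We call the exit of the last one $q$.
\item The links $(s,v_1)$, $(v_{m+1},p_1)$ and $(q,t)$ cost $w_0$, $w_1$ and $w_2$ respectively. All other links cost $0$, so we may ignore them.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[->,shorten >=1pt,thin,font=\small,
 n/.style={circle,draw,inner sep=0pt,minimum size=.85cm},
 d/.style={circle,fill,inner sep=1.3pt}]
\node[n] (s) at (0,0) {$s$};
\node[n] (v1) at (1.7,0) {$v_1$};
\node[n] (v2) at (3.5,0) {$v_2$};
\node[n] (vm) at (5.2,0) {$v_m$};
\node[n] (ve) at (7,0) {$v_{m+1}$};
\node[n] (p1) at (8.8,0) {$p_1$};
\node[n] (p0) at (10.6,0) {$p_0$};
\node[n] (q) at (12.4,0) {$q$};
\node[n] (t) at (14.1,0) {$t$};
\node[d] (a) at (2.6,-1) {};
\node[d] (b) at (6.1,-1) {};
\node[d] (c) at (9.7,-1) {};
\node[d] (e) at (11.5,-1) {};
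\path (s) edge node[above] {$w_0$} (v1)
 (v1) edge node[above] {$I_1$} (v2)
 (v2) edge[dashed] (vm)
 (vm) edge node[above] {$I_m$} (ve)
 (ve) edge node[above] {$w_1$} (p1)
 (p1) edge node[above] {$y_1$} (p0)
 (p0) edge node[above] {$y_0$} (q)
 (q) edge node[above] {$w_2$} (t)
 (v1) edge (a) (a) edge (v2) (vm) edge (b) (b) edge (ve)
 (p1) edge (c) (c) edge (p0) (p0) edge (e) (e) edge (q);
\end{tikzpicture}
\caption{The necklace built from a subset-sum game, with links of cost $0$ contracted. The two lower edges of each triangle cost $0$.}
\label{fig:necklace}
\end{figure}

\xhdr{Choosing the Costs}
Let $\kappa=(b-1)^2/(b+\lambda)$. Fix a rational $\gamma$ with $\max\{\sqrt b,\ b/(1+\kappa)\}<\gamma<b$, and set
\[
 \delta=\min\left\{\lambda,\ \ \gamma-1,\ \ \frac\lambda b\Bigl(\frac b\gamma-1\Bigr),\ \ 1+\kappa-\frac b\gamma\right\}>0 .
\]
These constants depend only on $b$ and $\lambda$. Let $y_j=\gamma^{k-j}(A+1)/\delta$ for $0\le j\le k+1$, and define in turn
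\begin{align*}
 w_2&=\frac{by_0+A-\tau}{b-1}, & B'&=bw_2-A-1,\\
 w_1&=\frac{by_0-y_1-1}{b+\lambda}, & B&=B'-\lambda w_1,\\
 w_0&=\frac{B-w_1-w_2-by_{k+1}}{b+\lambda}, & R&=B-\lambda w_0 .
\end{align*}
All of these numbers can be computed in polynomial time. An agent who pays no fees has perceived reward $B$ at the nodes $v_i$, and $B'$ from $p_1$ to $q$. Rearranging the definitions gives
\begin{align}
 bw_2&=B'+A+1, \label{eq:last}\\
 by_0+w_2&=B'+\tau+1, \label{eq:upper}\\
 bw_1+y_1+w_2&=B+\tau, \label{eq:lower}\\
 bw_0+by_{k+1}+w_1+w_2&=R. \label{eq:first}
\end{align}

\begin{claim}\label{clm:ineq}
The following inequalities hold.
\begin{itemize}
\item[(a)] $\lambda y_j\ge A+1$ for $0\le j\le k$, and $y_0-y_1\ge A+1$.
\item[(b)] $y_j+bA/\lambda<by_{j+1}$ for $0\le j\le k$, and $by_{j+1}<y_{j-1}$ for $1\le j\le k$.
\item[(c)] $by_{j+1}+w_1+w_2\le B$ for $1\le j\le k$.
\item[(d)] All edge costs are non-negative, and $0<R<bC_o$.
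\end{itemize}
\end{claim}
\begin{proof}
For $j\le k$ we have $\delta y_j\ge A+1$. Part (a) follows from $\delta\le\lambda$ and $\delta\le\gamma-1$. For (b), note that $by_{j+1}-y_j=(b/\gamma-1)y_j\ge b(A+1)/\lambda$, and that $b<\gamma^2$.

By (a), $w_1\ge(b-1)y_0/(b+\lambda)>0$, and so $(b-1)w_1\ge\kappa y_1$. Using \eqref{eq:lower} and the last term in the definition of $\delta$,
\[
 B-w_1-w_2=(b-1)w_1+y_1-\tau\ \ge\ (1+\kappa)y_1-A\ \ge\ \frac b\gamma\,y_1=by_2 .
\]
This proves (c), and hence $w_0\ge0$. Clearly $w_2>0$, so $R>0$ by \eqref{eq:first}. Finally, every $s$-$t$ path uses $(q,t)$, so $R\le B'<bw_2\le bC_o$.
\end{proof}

\subsection{The Behavior of the Agent}

We first show that an agent who has paid one of the large fees $y_j$ is committed: it will finish, and it will pay no further fees.

\begin{claim}\label{clm:commit}
If $r\ge B'+A+1$, then $V(u,r)=w_2$ for $u\in\{p_1,p_0,q\}$. If $r\ge B+A+1$, then $V(v_i,r)=w_1+w_2$ for $1\le i\le m+1$.
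\end{claim}
\begin{proof}
Suppose that at the exit of a triangle, $V$ has the same finite value for all $r\ge r_0$. Then it has this value at the entrance for all $r\ge r_0$, since skipping is acceptable and is strictly preferred to paying a positive fee. By \eqref{eq:last}, $V(q,r)=w_2$ for $r\ge B'+A+1$, which gives the first statement.

If $r\ge B+A+1$, then $r+\lambda w_1\ge B'+A+1$. The link out of $v_{m+1}$ therefore has perceived cost $bw_1+w_2$, which is less than $r$ by \eqref{eq:lower}. Thus $V(v_{m+1},r)=w_1+w_2$, and the second statement follows in the same way as the first.
\end{proof}

Now consider an agent who has paid only small fees, and whose perceived reward at $v_i$ is $B+x$. Let
\[
 U_i(x)=V(v_i,B+x)-w_1-w_2
\]
be the amount it goes on to spend on fees, or $\infty$ if it abandons. The end of the necklace tests whether $x=\tau$. With too little sunk cost the agent will not cross the link out of $v_{m+1}$. With too much, it foresees that it will put off the fee $y_1$ in favor of $y_0$, and again it will not cross.

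\begin{claim}\label{clm:test}
For an integer $0\le x\le A$, we have $U_{m+1}(x)=y_1$ if $x=\tau$, and $U_{m+1}(x)=\infty$ otherwise.
\end{claim}
\begin{proof}
By \eqref{eq:last}, $V(q,B'+x)=\infty$. By Claims~\ref{clm:ineq}(a) and~\ref{clm:commit}, an agent at $p_0$ or $p_1$ with perceived reward $B'+x$ who pays the fee there will afterwards pay exactly $w_2$.

At $p_0$, paying has perceived cost $by_0+w_2=B'+\tau+1$. Hence $V(p_0,B'+x)$ is $y_0+w_2$ if $x>\tau$, and $\infty$ if $x\le\tau$. At $p_1$, paying has perceived cost $by_1+w_2$. This is at most $B'$ by \eqref{eq:upper} and Claim~\ref{clm:ineq}(a), so paying is acceptable. But $y_0<by_1$, so skipping is preferred when $x>\tau$. Thus
\[
 V(p_1,B'+x)=\begin{cases} y_1+w_2&\text{if }x\le\tau,\\ y_0+w_2&\text{if }x>\tau.\end{cases}
\]
At $v_{m+1}$ the perceived reward is $B+x$. If $x\le\tau$, the link has perceived cost $B+\tau$ by \eqref{eq:lower}, and it is acceptable exactly when $x=\tau$. If $x>\tau$, it has perceived cost $B+\tau+y_0-y_1>B+A$, and it is not acceptable.
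\end{proof}

The next claim is the main step. Membership in $W_i$ is signaled by low spending on fees, where the meaning of ``low'' drops by a factor of $\gamma$ at each negation.

\begin{claim}\label{clm:game}
Let $1\le i\le m+1$, and let $x$ be an integer with $0\le x\le A-A_i$. If $x\in W_i$, then
\[
 y_{j(i)}\le U_i(x)\le y_{j(i)}+A_i/\lambda .
\]
If $x\notin W_i$, then $U_i(x)\ge y_{j(i)-1}$, where the value $\infty$ is allowed.
\end{claim}
\begin{proof}
We use backward induction on $i$.

\medskip\noindent\textbf{Base case:} For $i=m+1$ we have $j(i)=1$ and $A_i=0$, and Claim~\ref{clm:test} applies.

\medskip\noindent\textbf{Inductive step:} Assume the claim for $i+1$, and write $j=j(i+1)$. By the \emph{score} of an option at $v_i$ we mean its perceived cost minus $w_1+w_2$. Skipping has score $U_{i+1}(x)$. By Claim~\ref{clm:ineq}(c), any option with score at most $by_{j+1}$ is acceptable.

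\medskip\noindent\textbf{Case 1:} $I_i=\Add(a)$, so that $j(i)=j$ and $A_i=A_{i+1}+a$. Skipping leads to the value $x$ at $v_{i+1}$, and paying leads to $x+a$. Both are at most $A-A_{i+1}$, so the inductive hypothesis applies. An option leading to a value in $W_{i+1}$ has score at most
\[
 ba/\lambda+y_j+A_{i+1}/\lambda\ \le\ y_j+bA/\lambda\ <\ by_{j+1}.
\]
An option leading to a value outside $W_{i+1}$ has score at least $y_{j-1}>by_{j+1}$.

If $x\in W_i$, there is an option of the first kind, so the agent takes one of that kind. It spends between $y_j$ and $a/\lambda+y_j+A_{i+1}/\lambda=y_j+A_i/\lambda$ on fees. If $x\notin W_i$, both options are of the second kind, so the agent either abandons or spends at least $y_{j-1}$.

\medskip\noindent\textbf{Case 2:} $I_i=\Not$, so that $j(i)=j+1\le k$ and the fee is $y_{j+1}$. By Claims~\ref{clm:ineq}(a) and~\ref{clm:commit}, paying has score exactly $by_{j+1}$ and is followed by no other fees. In particular it is acceptable.

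If $x\in W_i$, then $x\notin W_{i+1}$, and skipping has score at least $y_{j-1}>by_{j+1}$. The agent pays, and $U_i(x)=y_{j+1}=y_{j(i)}$. If $x\notin W_i$, then $x\in W_{i+1}$, and skipping has score at most $y_j+A/\lambda<by_{j+1}$. The agent skips, and $U_i(x)=U_{i+1}(x)\ge y_j=y_{j(i)-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only hardness remains. Since $R+\lambda w_0=B$, the link out of $s$ has perceived cost $bw_0+U_1(0)+w_1+w_2$. By \eqref{eq:first}, it is acceptable if and only if $U_1(0)\le by_{k+1}$. If $0\in W_1$, Claim~\ref{clm:game} gives $U_1(0)\le y_k+A/\lambda<by_{k+1}$. If $0\notin W_1$, it gives $U_1(0)\ge y_{k-1}>by_{k+1}$. So the agent reaches $t$ exactly when the game is a yes-instance.
\end{proof}

\xhdr{Integer Costs}
When the edge costs are integers with sum $C$, the dynamic program of \cite{kor17} takes $O(C)$ arithmetic steps per edge. Our reduction gives evidence that the exponent of $C$ cannot be lowered. Abboud, Bringmann, Hermelin and Shabtay \cite{abhs} proved that under the Strong Exponential Time Hypothesis (SETH), Subset Sum with $n$ numbers and target $T$ cannot be solved in time $T^{1-\eps}2^{o(n)}$ for any $\eps>0$.

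\begin{corollary}
Under SETH, there is no $\eps>0$ for which the planning problem on $n$-node necklaces with integer costs can be solved in time $C^{1-\eps}2^{o(n)}$.
\end{corollary}
\begin{proof}
Subset Sum is the game with only existential quantifiers and $\tau=T$. After discarding numbers larger than $T$, we have $A\le nT$. Here $k=1$, so the reward and all costs are affine functions of $A$, $\tau$ and the $a_i$ with fixed rational coefficients. Scaling by a constant gives an equivalent integer instance with $O(n)$ nodes and $C=O(nT)$.
\end{proof}

\section{Estimating the Gap to an Optimal Agent}\label{sec:gap}

Theorem~\ref{thm:main} uses one carefully chosen reward, and one might hope that the difficulty disappears if the reward is generous or if a rough prediction is enough. In this section we rule out both hopes. By a \emph{series-parallel} graph we mean one built from single edges by series and parallel composition, with terminals $s$ and $t$.

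\begin{theorem}\label{thm:gap}
Fix a rational $0<\eps<(b-1)/2$. Given a series-parallel graph with a unique optimal path, of cost $C_o>0$, and an integer $K\ge b$ in binary, it is PSPACE-hard to distinguish between the following cases.
\begin{itemize}
\item[(i)] For every reward between $(1+\eps)C_o$ and $KC_o$, the agent follows the optimal path to $t$.
\item[(ii)] For every reward, either the agent does not start, or it leaves the optimal path on its first step and pays at least $(b-\eps)C_o$.
\end{itemize}
\end{theorem}

We begin with the necklace $G$ and reward $R$ built from a subset-sum game in Section~\ref{sec:pspace}, and we add nodes in front of $s$, as in Figure~\ref{fig:gap}. No-instances will lead to case (i) and yes-instances to case (ii); this suffices because PSPACE is closed under complement. The agent will never enter $G$. What matters is its prediction of what it would do there.

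\begin{figure}[ht]
\centering
\begin{tikzpicture}[->,shorten >=1pt,thin,font=\small,
 n/.style={circle,draw,inner sep=0pt,minimum size=.8cm}]
\node[n] (hN) at (0,0) {$h_N$};
\node[n] (h1) at (2.2,0) {$h_1$};
\node[n] (fl) at (4.4,0) {$f_\ell$};
\node[n] (f1) at (6.6,0) {$f_1$};
\node[n] (f0) at (8.8,0) {$f_0$};
\node[n] (g) at (11,0) {$g$};
\node[n] (s) at (13.2,0) {$s$};
\node[n] (t) at (6.6,-3) {$t$};
\path (hN) edge[dashed] (h1)
 (h1) edge node[above] {$L$} (fl)
 (fl) edge[dashed] (f1)
 (f1) edge node[above] {$x_1$} (f0)
 (f0) edge node[above] {$0$} (g)
 (g) edge node[above] {$0$} (s)
 (hN) edge[very thick,bend right=14] node[pos=.3,fill=white] {$D_N$} (t)
 (h1) edge[very thick] node[pos=.3,fill=white] {$D_1$} (t)
 (fl) edge node[pos=.3,fill=white] {$z_\ell$} (t)
 (f1) edge node[pos=.3,fill=white] {$z_1$} (t)
 (f0) edge node[pos=.3,fill=white] {$z_0$} (t)
 (g) edge node[pos=.3,fill=white] {$(1+\eta)z_0$} (t)
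 (s) edge[very thick,bend left=14] node[pos=.3,fill=white] {$G$} (t);
\end{tikzpicture}
\caption{The graph $G'$, with start node $h_N$. Thick arrows stand for the detours and for the necklace $G$.}
\label{fig:gap}
\end{figure}

\subsection{Removing the Dependence on the Reward}

Scaling the costs and the reward together does not change the agent's behavior. We may therefore assume that $R$ and all the numbers $c(e)$, $bc(e)$ and $\lambda c(e)$ in $G$ are integers, and that $R\ge b/(b-1)$. All finite perceived costs in $G$ are then integers, and by backward induction $V(s,r)$ depends only on $\lfloor r\rfloor$. Also, Claim~\ref{clm:ineq}(d) now gives $bC_o(s)\ge R+1$. Let
\[
 z_0=\frac{R+1/3}{b},\qquad \eta=\frac1{3R+1},\qquad\text{so that}\qquad (1+\eta)z_0=\frac{R+2/3}{b}\le R .
\]
Add a node $g$ with an edge of cost $0$ to $s$ and an edge of cost $(1+\eta)z_0$ to $t$. Add a node $f_0$ with an edge of cost $0$ to $g$ and an edge of cost $z_0$ to $t$.

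\begin{claim}\label{clm:guard}
For a no-instance, $V(f_0,bz_0+\sigma)=z_0$ for all $0\le\sigma<1/3$. For a yes-instance, $V(f_0,bz_0+\sigma)\ge(1+\eta)z_0$ for all $\sigma\ge0$.
\end{claim}
\begin{proof}
Let $r=bz_0+\sigma=R+1/3+\sigma$. The edges $(g,t)$ and $(f_0,t)$ have perceived costs $R+2/3$ and $R+1/3$.

For a no-instance with $\sigma<1/3$, we have $V(s,r)=V(s,R)=\infty$, and $(g,t)$ is not acceptable. So $V(g,r)=\infty$, and from $f_0$ the agent goes directly to $t$.

For a yes-instance, the agent does not abandon at $g$: if $\sigma<1/3$ then $V(s,r)=V(s,R)$ is finite, and otherwise $(g,t)$ is acceptable. If it takes $(g,t)$, then $V(g,r)=(1+\eta)z_0$. If it prefers $(g,s)$, then $V(g,r)=V(s,r)$ is an integer between $C_o(s)\ge(R+1)/b$ and $R+2/3$. Either way, $(1+\eta)z_0\le V(g,r)\le R$. Hence from $f_0$ the agent moves to $g$, and the bound follows.
\end{proof}

Next we carry this distinction down to a scale so small that an interval of length $1/3$ contains every reward of interest. We use a fan along which the perceived reward grows exactly as fast as the perceived cost of going directly to $t$. It is a perturbation of the fan used in \cite{kor17} to make a doubly naive agent incur exponential cost; that fan corresponds to $\theta=1$ below. Let
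\[
 \theta=1+\frac\eta2,\qquad \alpha=\frac{b-\theta}{b+\lambda},\qquad \mu=1-\frac{\lambda\alpha}{b}=\alpha+\frac\theta b .
\]
Since $\eta\le(b-1)/(3b)$, we have $\frac{b-1}{2(b+\lambda)}\le\alpha<1$. So $\mu$ is positive, and is at most a constant smaller than $1$. We also have $1-\theta/b\ge\eta$, and therefore
\begin{equation}\label{eq:high}
 1+\alpha=\mu+(1-\theta/b)\ge(1+\eta)\mu .
\end{equation}
For $j\ge1$ put $z_j=\mu^jz_0$ and $x_j=\alpha z_{j-1}$. The two expressions for $\mu$ give
\begin{equation}\label{eq:fan}
 bz_j+\lambda x_j=bz_{j-1}\qquad\text{and}\qquad bz_j=bx_j+\theta z_{j-1}.
\end{equation}
Let $N=\lceil b/\min\{\eps,\lambda\}\rceil$, let $\ell\ge2$ be the least even integer such that
\begin{equation}\label{eq:small}
 (K+\lambda)(N+1)z_\ell\le 1/3,
\end{equation}
and write $L=z_\ell$. Note that $\ell=O(\log(RK))$. For $1\le j\le\ell$, add a node $f_j$ with an edge of cost $x_j$ to $f_{j-1}$ and an edge of cost $z_j$ to $t$.

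\begin{claim}\label{clm:fan}
For a no-instance, $V(f_\ell,bL+\sigma)=L$ for all $0\le\sigma<1/3$. For a yes-instance, $V(f_\ell,bL+\sigma)\ge(1+\alpha)L$ for all $\sigma\ge0$.
\end{claim}
\begin{proof}
Fix $\sigma\ge0$ and write $F_j=V(f_j,bz_j+\sigma)$. Call $j$ \emph{low} if $F_j=z_j$, and \emph{high} if $F_j\ge(1+\eta)z_j$.

Let $j\ge1$. At $f_j$, the edge to $t$ has perceived cost $bz_j=bx_j+\theta z_{j-1}$ and is acceptable. By the first identity in \eqref{eq:fan}, the edge to $f_{j-1}$ has perceived cost $bx_j+F_{j-1}$. Recall that $1<\theta<1+\eta$. If $j-1$ is high, the agent goes to $t$, so $j$ is low. If $j-1$ is low, the agent goes to $f_{j-1}$, so $F_j=(1+\alpha)z_{j-1}$, and $j$ is high by \eqref{eq:high}.

Now apply Claim~\ref{clm:guard}. For a no-instance with $\sigma<1/3$, the index $0$ is low, and hence so is the even index $\ell$. For a yes-instance, $0$ is high, so $\ell-1$ is low and $F_\ell=(1+\alpha)z_{\ell-1}\ge(1+\alpha)L$.
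\end{proof}

\subsection{Amplifying the Gap}

A small rise in future costs can push a sophisticated agent onto a path that is almost $b$ times as expensive; an example of this appears in \cite{kor16}. We use this effect in $N$ small steps, so that the cheap path stays acceptable for rewards close to its cost.

Let $h_0=f_\ell$, and define
\[
 \Delta=\frac{\alpha L}{2N},\qquad D_i=(1+\alpha)L+i\,(bL-\Delta)\quad(0\le i\le N),\qquad M=\left\lceil\frac{(b-1)D_N}{\Delta}\right\rceil .
\]
The numbers $D_i$ are increasing, and for $1\le i\le N$ they satisfy
\begin{equation}\label{eq:detour}
 D_i>(1+ib)L\qquad\text{and}\qquad D_i+\Delta=bL+D_{i-1}.
\end{equation}
For $1\le i\le N$, add a node $h_i$ with an edge of cost $L$ to $h_{i-1}$. Also add a new path from $h_i$ to $t$, the \emph{$i$th detour}, consisting of an edge of cost $0$ followed by $M$ edges of cost $D_i/M$. Since $(b-1)D_i/M\le\Delta$, backward induction along the detour shows that an agent who enters it with perceived reward at least $D_i+\Delta$ will complete it. So at $h_i$ the detour has perceived cost $D_i$ if $r\ge D_i+\Delta$, and either $D_i$ or $\infty$ otherwise.

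Let $G'$ be the resulting graph, with start node $h_N$. It is series-parallel, since each of the nodes $g$, $f_j$ and $h_i$ was added by placing an edge in series with the previous graph and then a path in parallel. Both $N$ and $M$ are bounded by constants, because $D_N\le(2+bN)L$ and $\alpha$ is bounded below. Thus $G'$ can be built in polynomial time.

The path $h_N\to\dots\to h_0\to t$ costs $(N+1)L$. Every other path costs more: for paths that use a detour this follows from \eqref{eq:detour}, and the rest pay more than $z_\ell=L$ after $h_0$. So this is the unique optimal path of $G'$, and we write $C_o'=(N+1)L$.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Place any reward $R'\ge0$ at the target of $G'$. The perceived reward on arrival at $h_i$ is $r_i=R'+\lambda(N-i)L$. Let $H_i=V(h_i,r_i)$. We have $r_0=bL+\sigma$, where $\sigma=R'+(\lambda N-b)L\ge0$.

\medskip\noindent\textbf{Case 1:} the game is a no-instance, and $(1+\eps)C_o'\le R'\le KC_o'$. Then $\sigma<1/3$ by \eqref{eq:small}, so $H_0=L$ by Claim~\ref{clm:fan}. Suppose that $H_{i-1}=iL$ for some $1\le i\le N$. The edge $(h_i,h_{i-1})$ has perceived cost $(b+i)L\le(1+ib)L<D_i$, so it is preferred to the detour. It is acceptable because
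\[
 (b+i)L\le C_o'+(b-1)L\le(1+\eps)C_o'\le r_i .
\]
Hence $H_i=(i+1)L$. By induction $H_N=C_o'$, and the agent follows the optimal path.

\medskip\noindent\textbf{Case 2:} the game is a yes-instance, and $R'$ is arbitrary. By Claim~\ref{clm:fan}, $H_0\ge D_0$. Suppose that $H_{i-1}\ge D_{i-1}$ for some $1\le i\le N$. The edge $(h_i,h_{i-1})$ has perceived cost at least $bL+D_{i-1}=D_i+\Delta$. If it is acceptable, then $r_i\ge D_i+\Delta$, and so the detour has the strictly smaller perceived cost $D_i$. Thus at $h_i$ the agent either abandons or takes the detour, and $H_i\in\{D_i,\infty\}$. By induction this holds at $h_N$. Finally,
\[
 D_N>bNL=\Bigl(b-\frac b{N+1}\Bigr)C_o'\ge(b-\eps)C_o' . \qedhere
\]
\end{proof}

\subsection{Consequences for Costs and Rewards}

Recall from \cite{kor17} that if $R\ge bC_o$, then the agent reaches $t$ and pays at most $bC_o$. We can now see that this guarantee marks the limit of what can be predicted efficiently. Let $R^*$ be the infimum of the rewards for which the agent reaches $t$. To \emph{approximate} a quantity $Z$ within a factor $\beta$ is to output a number in $[Z/\beta,Z]$.

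\begin{corollary}\label{cor:gap}
Fix a rational $\rho>0$, and consider graphs with $0<C_o<\infty$.
\begin{itemize}
\item[(a)] With reward $R=\rho C_o$, the agent never reaches $t$ if $\rho\le1$, and always does if $\rho\ge b$. For each $1<\rho<b$, deciding whether it does is PSPACE-complete.
\item[(b)] For each $\rho\ge b$, with reward $R=\rho C_o$, it is PSPACE-hard to find the agent's first edge, or to approximate its cost within any fixed factor $\beta<b$.
\item[(c)] It is PSPACE-hard to approximate $R^*$ within any fixed factor $\beta<b$.
\end{itemize}
The hardness results hold on series-parallel graphs. In both (b) and (c), $C_o$ is an approximation within a factor of $b$.
\end{corollary}
\begin{proof}
Suppose the agent reaches $t$, and consider the first edge of positive cost on its path. The perceived reward there is still $R$, and the perceived cost exceeds the cost of the whole path. Thus $R>C_o$. Together with the guarantee from \cite{kor17}, this proves the first sentence of (a) and the final assertion.

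For hardness, apply Theorem~\ref{thm:gap} with $K\ge\max\{\rho,b\}$ and $\eps$ sufficiently small. Since $V(s,R)\le R$ when it is finite, in case (ii) the agent does not start for any $R<(b-\eps)C_o$. This gives (a), by taking $1+\eps\le\rho<b-\eps$. For (b), the agent starts in both cases, and its first edge lies on the optimal path only in case (i). Finally, the cost in (b) and the quantity $R^*$ are both at most $(1+\eps)C_o$ in case (i), and at least $(b-\eps)C_o$ in case (ii). An approximation within $\beta$ separates the cases once $\beta(1+\eps)<b-\eps$.
\end{proof}

\section{Graphs on Which Planning is Tractable}\label{sec:minors}

It was observed in \cite{kor17} that planning is efficient when there are only polynomially many $s$-$t$ paths. In this section we show that for minor-closed classes, this observation and Theorem~\ref{thm:main} between them cover every case.

\begin{theorem}\label{thm:minor}
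Let $\mathcal G$ be a minor-closed class of undirected graphs, and restrict the planning problem to instances whose underlying graph is in $\mathcal G$. If $\mathcal G$ contains every necklace, then the problem is PSPACE-complete. Otherwise, the agent's path can be computed in polynomial time.
\end{theorem}

We use the Sauer--Shelah lemma \cite{sauer,shelah}: if a family of subsets of an $m$-element set has more than $\sum_{i=0}^d\binom mi$ members, then some set $S$ of $d+1$ elements is \emph{shattered}, meaning that every subset of $S$ is the intersection of $S$ with a member of the family.

\begin{proposition}\label{prop:paths}
If a simple directed acyclic graph with $m$ edges has more than $(m+1)^{2k}$ paths from $s$ to $t$, then its underlying graph has the $k$-necklace as a minor.
\end{proposition}
\begin{proof}
View the $s$-$t$ paths as sets of edges. Since $\sum_{i=0}^{2k}\binom mi\le(m+1)^{2k}$, they shatter a set of $2k+1$ edges. Some path $P$ contains all of these edges; call them $e_0,e_1,\dots,e_{2k}$ in their order along $P$.

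For $1\le i\le k$, let $P_i$ be the part of $P$ from the head of $e_{2i-2}$ to the tail of $e_{2i}$. Some $s$-$t$ path contains $e_{2i-2}$ and $e_{2i}$ but not $e_{2i-1}$. By acyclicity it visits the first two of these edges in the same order as $P$, so it contains a path $P_i'\ne P_i$ with the same ends as $P_i$. Follow $P_i'$ from its first edge outside $P_i$ until it next meets a node of $P_i$. The resulting path $E_i$ forms a cycle with a segment of $P_i$, and this cycle has length at least three because the graph is simple.

Fix a topological order. The nodes of $E_i$ lie in the interval between the two ends of $P_i$. These $k$ intervals are disjoint, and the only nodes of $P$ in the $i$th interval are those of $P_i$. Hence $P\cup E_1\cup\dots\cup E_k$ is a subdivision of the $k$-necklace.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
The first statement follows from Theorem~\ref{thm:main}. For the second, suppose that $\mathcal G$ omits the $k$-necklace. By Proposition~\ref{prop:paths}, an instance with $n$ nodes and $m$ edges has at most $(m+1)^{2k}$ paths from $s$ to $t$. Delete the nodes that lie on none of them; this does not affect the agent. The recursive evaluation of $V(s,R)$ makes one call for each path that starts at $s$, and each such path is now a prefix of an $s$-$t$ path. So there are at most $n(m+1)^{2k}$ calls, and they determine the agent's path.
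\end{proof}

\section{Conclusion}

A sophisticated agent with either present bias or sunk-cost bias can plan in polynomial time. With any fixed positive amount of both, planning is PSPACE-complete. Unless $\mathrm{NP}=\mathrm{PSPACE}$, such an agent cannot in general even give a short, checkable argument that it will finish. And unless $\mathrm{P}=\mathrm{PSPACE}$, no efficient algorithm estimates its cost within a better constant factor than one that simply ignores the biases.

Some questions remain. Our instances involve costs at exponentially different scales, which is unavoidable in view of the pseudo-polynomial algorithm. Theorem~\ref{thm:gap} shows that hardness survives large changes in the reward; does it also survive small random perturbations of the edge costs? We have also not addressed the structural question in \cite{kor17} about \emph{singly} sophisticated agents, who are aware only of their present bias. Finally, since exact knowledge of one's future behavior is so expensive, it would be interesting to find computationally modest forms of sophistication that still explain the use of sunk costs as commitment devices.

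\end{document}
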